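\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
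\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Hodge polynomials of triples: a short proof]{A short computation of the Hodge polynomials\\ of the moduli spaces of triples of rank $(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a smooth complex projective curve $X$ of genus $g\geq 2$. Mu\~noz, Ortega and V\'azquez-Gallo found the Hodge polynomial of the moduli space of $\s$-stable triples of rank $(2,2)$ and odd total degree on $X$, for large $\s$, by crossing all the critical values of $\s$. We give a short proof which crosses no critical value of $\s$ and uses no stacks. The moduli space and a relative Quot scheme classify the same triples, once finitely many projective bundles are added to each. Similar comparisons give their formulas for small $\s$ and for stable bundles of rank $2$ and even degree.
\end{abstract}

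\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\geq 2$. By a holomorphic triple $T=(E_1,E_2,\phi)$ we mean a map $\phi\colon E_2\to E_1$ of vector bundles on $X$. Its rank $(n_1,n_2)$ and degree $(d_1,d_2)$ are those of $E_1$ and $E_2$. Each real number $\s$ defines a stability condition for triples, and a projective moduli space $\cN_\s$ \cite{BGP,BGPG,Sch}. Much of the interest in these spaces comes from Higgs bundles, where they occur as fixed loci of the action of $\CC^*$.

Two methods have been used to find the Hodge polynomials $e(\cN_\s)$ in rank $(2,2)$. The first is that of Mu\~noz, Ortega and V\'azquez-Gallo \cite{MOV2}, to whom Theorems A, B and C below are due. They start from the Hodge polynomials of the moduli spaces of triples of rank $(2,1)$ \cite{MOV1}. One decomposition into five strata leads to the stable bundles of even degree, and a second one leads to $\cN_\s$ for small $\s$. They reach large $\s$ by adding up the flips at all the critical values.

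The second method is that of Garc\'{\i}a-Prada, Heinloth and Schmitt \cite{GHS}. It applies to holomorphic chains and takes place in a completed Grothendieck ring. For large $\s$, one computes the class of the stack of all injective triples from the formula of Behrend and Dhillon \cite{BD} for the stack of all bundles, and subtracts the infinitely many Harder--Narasimhan strata, each a vector bundle stack.

In this paper we compare two stability conditions on injective triples: stability of the triple for large $\s$, and stability of the single bundle $E_1$. The triples in which one subtriple violates both conditions need not be counted, and neither do the decomposable ones. The remaining triples can be sorted in two ways (Lemma \ref{lem:exchange}), which gives
\[
\cN_\s\sqcup\cS_2=\cQ\sqcup\cS_1 .
\]
Here $\cQ$ is a relative Quot scheme, and $\cS_1,\cS_2$ are finite unions of projective bundles over products of Jacobians and symmetric powers of $X$. The same lemma yields the classical formula for stable bundles of odd degree, which is needed for $\cQ$. So the proof uses only varieties, and the only Hodge polynomials it quotes are those of projective spaces, Jacobians and symmetric powers.

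Several ingredients come from earlier work. The reduction to injective triples and the count of subsheaves are shared with \cite{GHS}; they go back to \cite{BGPG} and \cite{BGL} respectively. Lemma \ref{lem:exchange} is a way of making a whole sequence of flips of the type introduced by Thaddeus \cite{Th} at once, without the intermediate moduli spaces. The passage to a condition on the underlying bundle is modelled on the variation of parabolic weights \cite{BH,FHP}.

Throughout the paper we write
\[
q=uv,\qquad P(x)=(1+ux)^g(1+vx)^g,\qquad J=P(1),
\]
so that $P(q)=(1+u^2v)^g(1+uv^2)^g$. Sections \ref{sec:hodge} and \ref{sec:triples} contain the tools. Section \ref{sec:bundles} deals with bundles of rank $2$. In even degree, the Hecke correspondence \cite{NR} gives the following (see also \cite{dB,GM}).

\begin{thmA}
The moduli space of stable bundles of rank $2$ and degree $2m$ satisfies
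\[
e(M^s(2,2m))=\frac{2JP(q)-J^2(1+2q^{g+1}-q^2)-(1-u^2)^g(1-v^2)^g(1-q)^2}{2(1-q)(1-q^2)} .
\]
\end{thmA}

Section \ref{sec:small} treats small $\s$, without using Theorem A.

\begin{thmB}
Consider triples of rank $(2,2)$ with $d_1+d_2$ odd and $d_1-d_2>4g-4$. Put $N=d_1-d_2-2g+2$ and $\s_m=(d_1-d_2)/2$. For $\s_m<\s<\s_m+1$, the space $\cN_\s$ is smooth and projective, all its points are stable, and
\[
e(\cN_\s)=\frac{J^2(1-q^N)\big(P(q)-q^gJ\big)\big(P(q)(1+q^N)-J(q^{g+1}+q^{N+g-1})\big)}{(1-q)^3(1-q^2)^2} .
\]
\end{thmB}

The main theorem is proved in Section \ref{sec:large}. That section is independent of Theorems A and B, and can be read directly after Theorem \ref{thm:odd}.

\begin{thmC}
Consider triples of rank $(2,2)$ with $d_1+d_2$ odd and $d_1-d_2>4g-4$. Put $N=d_1-d_2-2g+2$. The spaces $\cN_\s$ with $\s>d_1-d_2$ are isomorphic to one another. They are smooth and projective, all their points are stable, and
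\begin{align*}
e(\cN_\s)={}&\frac{J^2}{(1-q)^3(1-q^2)^2}\bigg[P(q)^2(1-q^{2N})-N\,P(q)\,J\,q^{N+g-1}(1-q^2)\\
&\quad+J^2(1+q)^2q^{2g-2+(N+1)/2}\Big(1-q^{N+1}-\frac{N+1}{2}(1-q)(1+q^N)\Big)\\
&\quad-g(1+u)^{2g-1}(1+v)^{2g-1}(1-q^2)^2q^{2g-2+(N+1)/2}(1-q^N)\bigg].
\end{align*}
\end{thmC}

The Poincar\'e polynomials in Theorems B and C follow by setting $u=v$. We deduce Theorem C from a two-term formula valid for every odd $d_1-d_2>0$ (Theorem \ref{thm:large}). That formula can also be derived by the method of \cite{GHS}, so our contribution is the proof. We do not discuss intermediate values of $\s$.

\section{Hodge polynomials}\label{sec:hodge}

Varieties are complex and may be reducible. Using the mixed Hodge structure on cohomology with compact support \cite{De}, one sets
\[
e(Y)=\sum_{i,j,k}(-1)^{i+j+k}\,h^{i,j}(H^k_c(Y))\,u^iv^j .
\]
For $Y$ smooth and projective this is $\sum h^{i,j}(Y)u^iv^j$. The polynomial $e$ is additive on finite partitions into locally closed subsets, and multiplicative on Zariski locally trivial fibrations. It is also multiplicative on \'etale locally trivial $\PP^1$-bundles, by the Leray--Hirsch theorem applied to the first Chern class of the relative tangent bundle. We have
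\[
e(\CC)=q,\qquad e_r:=e(\PP^{r-1})=\frac{1-q^r}{1-q},\qquad e(\Jac X)=J .
\]
The polynomials $s_a=e(\Sym^aX)$ are given by Macdonald's formula \cite{Mac,Bur}:
\begin{equation}\label{eqn:zeta}
Z(x):=\sum_{a\geq0}s_ax^a=\frac{P(x)}{(1-x)(1-qx)} .
\end{equation}

We shall apply $e$ to sets of isomorphism classes of bundles or triples, possibly equipped with a subobject or with a line in a fibre.

\begin{definition}
A variety $Y$ \emph{parametrizes} such a set $\cU$ if there is a bijection $Y\to\cU$ whose composition with some surjective morphism of varieties $\tilde Y\to Y$ is given by an algebraic family over $\tilde Y$. In that case we put $e(\cU)=e(Y)$.
\end{definition}

\begin{lemma}\label{lem:param}
The polynomial $e(\cU)$ does not depend on $Y$. It is additive on finite disjoint unions of parametrized sets.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ parametrize $\cU$. The isomorphisms between members of the two families form a scheme of finite type over $\tilde Y\x\tilde Y'$. Its image in $Y\x Y'$ is constructible, and is the graph of a bijection. In characteristic zero an injective dominant morphism of irreducible varieties is birational. By noetherian induction, the graph is therefore a finite disjoint union of locally closed pieces, each projecting isomorphically onto locally closed subsets of $Y$ and of $Y'$. Hence $e(Y)=e(Y')$. For additivity, take the disjoint union of the parametrizing varieties.
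\end{proof}

\section{Moduli spaces of triples}\label{sec:triples}

\subsection{Stability}

A subtriple $T'=(E_1',E_2')$ of $T$ is a pair of subbundles $E_i'\subset E_i$ with $\phi(E_2')\subset E_1'$. It is \emph{proper} if $T'\neq0,T$. Put
\[
\mu_\s(T)=\frac{d_1+d_2+\s n_2}{n_1+n_2}.
\]
Then $T$ is \emph{$\s$-stable} if $\mu_\s(T')<\mu_\s(T)$ for all proper subtriples, and \emph{$\s$-semistable} if the weak inequalities hold. We call $T$ \emph{injective} if $\phi$ is injective as a map of sheaves.

\begin{proposition}[{\cite{BGP}, \cite{Sch}, \cite[Section 2 and Theorem 3.8]{BGPG}}]\label{prop:moduli}
The $\s$-semistable triples of given rank and degree have a projective moduli space $\cN_\s$. It is smooth at a stable triple $T$ if $T$ is injective or if $\s\geq2g-2$. Dualizing identifies $\cN_\s(n_1,n_2,d_1,d_2)$ with $\cN_\s(n_2,n_1,-d_2,-d_1)$.
\end{proposition}

Stable bundles and stable triples have only scalar automorphisms. Their moduli spaces carry universal families \'etale locally, so they parametrize them in the sense above. The moduli spaces of stable bundles of rank $2$ and odd degree are all isomorphic and carry a universal bundle. We denote any one of them by $M$.

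For triples of rank $(2,2)$ with $d_1+d_2$ odd, we put $d=d_1-d_2$ and $\mu_i=d_i/2$. Duality preserves $d$, so \emph{we always take $d_1$ odd and $d_2$ even}. For a subtriple $T'$ of rank $(n_1',n_2')$, let $\delta_i=\deg E_i'-n_i'\mu_i$. Then
\begin{equation}\label{eqn:Delta}
\Delta(T'):=(n_1'+n_2')\big(\mu_\s(T')-\mu_\s(T)\big)=\delta_1+\delta_2+(n_2'-n_1')\eta,
\qquad \eta=\frac\s2-\frac d4 .
\end{equation}

\subsection{Extensions of triples}

By \cite[Proposition 3.1]{BGPG}, the spaces $\Hom(T'',T')$ and $\Ext^1(T'',T')$ are the hypercohomology groups $\HH^0$ and $\HH^1$ of the complex
\[
c\colon({E_1''}^*\ox E_1')\oplus({E_2''}^*\ox E_2')\longrightarrow{E_2''}^*\ox E_1',
\qquad c(\psi_1,\psi_2)=\phi'\psi_2-\psi_1\phi'' .
\]

\begin{lemma}\label{lem:ext}
Let a variety $Y$ carry a family of mutually non-isomorphic pairs $(T',T'')$ of triples of fixed ranks and degrees. Suppose that, at each point, $T'$ and $T''$ have only scalar automorphisms, $\Hom(T'',T')=0$, and either $T''$ is injective or $H^1({E_2''}^*\ox E_1')=0$. Then the pairs $(T,T')$ arising from non-split extensions $0\to T'\to T\to T''\to0$ are parametrized by a Zariski locally trivial $\PP^{r-1}$-bundle over $Y$, where
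\[
r=\chi({E_2''}^*\ox E_1')-\chi({E_1''}^*\ox E_1')-\chi({E_2''}^*\ox E_2').
\]
\end{lemma}

\begin{proof}
The group $\HH^2$ is the cokernel of $H^1(c)$. It vanishes in both cases, because $c$ has torsion cokernel when $T''$ is injective. As $\HH^0=0$ too, the groups $\HH^1$ form a vector bundle of rank $r$ on $Y$. Over each affine open subset of $Y$, \v{C}ech representatives define a family of extensions on its total space. Two classes give isomorphic pairs $(T,T')$ exactly when they are related by automorphisms of $T'$ and $T''$, that is, when they are proportional.
\end{proof}

\subsection{Comparing two stability conditions}

Let $\cC$ be a set of isomorphism classes of triples. Suppose that certain proper subtriples are declared to be \emph{of kind $1$}, and certain ones \emph{of kind $2$}, in a way invariant under isomorphism. A subtriple may be of both kinds. For $i=1,2$, define:
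\begin{itemize}
\item $\cC_i$, the set of $T\in\cC$ with no subtriple of kind $i$;
\item $\cS_i$, the set of $T\in\cC$ having a subtriple of kind $i$ which is not of the other kind and is not a direct summand.
\end{itemize}

\begin{lemma}\label{lem:exchange}
Assume that for each $T\in\cC$ and each $i=1,2$:
\begin{enumerate}
\item[(a)] $T$ has at most one subtriple of kind $i$;
\item[(b)] if $T=T'\oplus T''$ with $T',T''\neq0$, then $T'$ or $T''$ is of kind $i$.
\end{enumerate}
Then $\cC_1\sqcup\cS_1=\cC_2\sqcup\cS_2$.
\end{lemma}

\begin{proof}
By (a), $T$ lies outside $\cC_i\sqcup\cS_i$ exactly when it has a subtriple of both kinds or a direct summand of kind $i$. By (b), the latter happens exactly when $T$ is decomposable. The resulting description does not involve $i$.
\end{proof}

By (a), a triple in $\cS_i$ determines its subtriple of kind $i$. This allows us to compute $e(\cS_i)$ by Lemma \ref{lem:ext}.

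\section{Hodge polynomials of the moduli spaces of rank $2$ stable bundles}\label{sec:bundles}

\subsection{Odd degree}

The next formula is classical \cite{dB,EK}. The proof is the argument of Thaddeus \cite{Th}, with Lemma \ref{lem:exchange} in place of the moduli spaces of pairs.

\begin{theorem}\label{thm:odd}
We have $\displaystyle e(M)=\frac{JP(q)-q^gJ^2}{(1-q)(1-q^2)}$.
\end{theorem}

\begin{proof}
Let $n\geq2g-2$, and let $\cC$ consist of the triples $(E,\cO,\phi)$ with $E$ of rank $2$ and degree $2n+1$, and $\phi\neq0$. For a line subbundle $L\subset E$, declare $(L,\phi^{-1}L)$ to be of kind $1$ if $\deg L>n$, and of kind $2$ if $\phi(\cO)\subset L$. The degrees of two distinct line subbundles add up to at most $2n+1$, with equality if they split $E$. Moreover $\phi(\cO)$ lies in exactly one line subbundle, and any decomposition of the triple has the form $(L,\cO)\oplus(L',0)$. So Lemma \ref{lem:exchange} applies.

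The set $\cC_2$ is empty. The set $\cC_1$ is parametrized by a bundle over $M$ with fibre $\PP H^0(E)=\PP^{2n+2-2g}$, since $H^1(E)=0$ for stable $E$. Let $A$ run through the effective divisors of degree $a\leq n$, and $L$ through $\Jac^{2n+1-a}X$. Then $\cS_1$ consists of the non-split extensions with subtriple $(L,0)$ and quotient $(\cO(A),\cO)$, and $\cS_2$ of those with the two roles reversed. These two triples are injective and there is no non-zero map between them in either direction. Lemma \ref{lem:ext} applies, with $r=a$ and $r=g+2(n-a)$ respectively. Hence
\[
e(M)\,e_{2n+3-2g}+J\sum_{a=0}^ns_ae_a=J\sum_{a=0}^ns_ae_{g+2(n-a)} ,
\]
that is,
\[
e(M)(1-q^{2n+3-2g})=J\sum_{a=0}^ns_aq^a-q^gJ\sum_{j=0}^ns_{n-j}q^{2j}.
\]
Let $n\to\infty$ in $\ZZ[[u,v]]$. By \eqref{eqn:zeta} we have $s_n\to J/(1-q)$. So the two sums tend to $Z(q)$ and $J/((1-q)(1-q^2))$, and the formula follows.
\end{proof}

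\subsection{Even degree}

Fix $p\in X$, and let $E$ be semistable of rank $2$ and degree $2m$. Call a line subbundle \emph{maximal} if it has degree $m$. If $L\neq L'$ are maximal, then $E=L\oplus L'$ by comparison of degrees. Given a line $\lambda\subset E_p$, we say that $(E,\lambda)$ is \emph{generic} if $\lambda\neq L_p$ for every maximal $L$.

\begin{lemma}\label{lem:hecke}
\begin{enumerate}
\item[(i)] The generic pairs have only scalar automorphisms. They are parametrized by a $\PP^1$-bundle $\cH$ over $M$ which carries a universal family.
\item[(ii)] The generic pairs with a chosen maximal subbundle $L$ are parametrized by a $\PP^{g-1}$-bundle over $\Jac^mX\x\Jac^mX$, the projection being $(L,E/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any $E$ of rank $2$ and degree $2m$, put $E'=\ker(E\to E_p/\lambda)$. Giving $(E,\lambda)$ is equivalent, also in families, to giving $E'$ and the line $\ker(E'_p\to E_p)$. This is the Hecke correspondence. The line subbundles of $E'$ are the $L\cap E'$, where $L$ is a line subbundle of $E$. The degree of $L\cap E'$ is $\deg L$ if $L_p=\lambda$, and $\deg L-1$ otherwise. As $\deg E'=2m-1$, we see that $E'$ is stable exactly when $E$ is semistable and $(E,\lambda)$ is generic. Automorphisms of $(E,\lambda)$ preserve $E'$, so they are then scalar.

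(ii) Put $F=E/L$. A line $\lambda\neq L_p$ is a splitting at $p$ of $0\to L\to E\to F\to0$. Extensions with such a splitting are classified by $H^1(F^*\ox L(-p))\cong\CC^g$. The class is zero exactly when the splitting extends over $X$, that is, when $(E,\lambda)$ is not generic. The automorphisms of $L$ and $F$ rescale the class.
\end{proof}

\begin{proof}[Proof of Theorem A]
Divide $\cH$ into three parts, according as $E$ has no maximal subbundle, one, or several. The first part is a $\PP^1$-bundle over $M^s(2,2m)$.

In the third part $E=L\oplus F$. Here $L\not\cong F$, since otherwise no $\lambda$ would be generic. So $L$ and $F$ are the only maximal subbundles, and the generic $\lambda$ is unique up to automorphisms of $E$. This part is parametrized by $\Sym^2\Jac X$ minus the diagonal. The cohomology of $\Sym^2\Jac X$ is the graded symmetric square of $H^*(\Jac X)$, so its Hodge polynomial is $\frac12(J^2+J_2)$, where $J_2=(1-u^2)^g(1-v^2)^g$.

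In the bundle of Lemma \ref{lem:hecke}(ii), the third part gives a section over the complement of the diagonal. The rest of that bundle parametrizes the second part. Therefore
\[
(1+q)\,e(M)=(1+q)\,e(M^s(2,2m))+\big(J^2e_g-J^2+J\big)+\big(\tfrac12(J^2+J_2)-J\big).
\]
Now substitute Theorem \ref{thm:odd}.
\end{proof}

\section{Hodge polynomial of the moduli space of triples for small $\s$}\label{sec:small}

In this section the hypotheses of Theorem B hold. Thus $0<\eta<\frac12$ in \eqref{eqn:Delta}.

\begin{lemma}\label{lem:small}
Both $\s$-stability and $\s$-semistability of $T$ are equivalent to the following pair of conditions:
\begin{enumerate}
\item[(i)] $E_1$ is stable, $E_2$ is semistable and $\phi\neq0$;
\item[(ii)] $\phi$ kills no maximal subbundle of $E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be $\s$-semistable. The subtriples of ranks $(1,0)$ and $(2,1)$ give $\deg L-\mu_i\leq\eta<\frac12$ for every line subbundle $L\subset E_i$. So both bundles are semistable, and $E_1$ is stable because $d_1$ is odd. A subtriple $(0,E_2)$, or $(0,L)$ with $L$ maximal, would have $\Delta>0$.

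Conversely, assume (i) and (ii). A proper subtriple has $\Delta\leq-\eta$ if $n_1'=2$, $\Delta\leq\eta-\frac12$ if $n_1'=1$, and $\Delta\leq\eta-1$ if $n_1'=0$. So $T$ is $\s$-stable.
\end{proof}

\begin{proof}[Proof of Theorem B]
As $\s>d/2>2g-2$, all the assertions except the formula follow from Lemma \ref{lem:small} and Proposition \ref{prop:moduli}. Also, if $E_1$ is stable and $F$ is semistable of slope $\mu_2$, then $H^1(F^*\ox E_1)=0$ by Serre duality. So $\Hom(F,E_1)$ has dimension $N$ times the rank of $F$.

Consider the pairs $(T,\lambda)$, where $T$ satisfies (i) and $\lambda\subset(E_2)_p$ is a line. Let $\cA$ be the set of those for which $T$ satisfies (ii), and $\cB$ the set of those for which $(E_2,\lambda)$ is generic. These are parametrized by a $\PP^1$-bundle over $\cN_\s$ and by a $\PP^{2N-1}$-bundle over $M\x\cH$. Hence
\[
e(\cA)=(1+q)\,e(\cN_\s),\qquad e(\cB)=(1+q)\,e(M)^2e_{2N}.
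\]

In $\cB-\cA$, the map $\phi$ kills a maximal subbundle $L$, which is unique since $\phi\neq0$. Such an object is given by $E_1$, a point of the bundle in Lemma \ref{lem:hecke}(ii), and a point of $\PP\Hom(E_2/L,E_1)$. So
\[
e(\cB-\cA)=e(M)J^2e_Ne_g .
\]

In $\cA-\cB$, we have $\lambda=L_p$ for a unique maximal $L$, and $\phi|_L\neq0$. Then $T$ is an extension with subtriple $T'=(E_1,L)$ and quotient $T''=(0,E_2/L)$. In such an extension, a maximal subbundle killed by $\phi$ is the same thing as a splitting. So $\cA-\cB$ corresponds to the non-split extensions. The pairs $(T',T'')$ form a $\PP^{N-1}$-bundle over $M\x\Jac X\x\Jac X$, and $\Hom(T'',T')=0$ because $\phi|_L$ is injective. Lemma \ref{lem:ext} applies with $r=N+g-1$, so
\[
e(\cA-\cB)=e(M)J^2e_Ne_{N+g-1}.
\]

Finally $\cA\sqcup(\cB-\cA)=\cB\sqcup(\cA-\cB)$ and $e_{N+g-1}-e_g=q^ge_{N-1}$. Thus
\[
e(\cN_\s)=e(M)\,e_N\Big(e(M)(1+q^N)+q^gJ^2\,\frac{1-q^{N-1}}{1-q^2}\Big),
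\]
and Theorem \ref{thm:odd} turns this into the stated formula.
\end{proof}

\section{Hodge polynomial of the moduli space of triples for large $\s$}\label{sec:large}

Now let $d=2n+1$ be any positive odd number, and let $\s>d$. Thus $\eta>d/4$ in \eqref{eqn:Delta}. Put
\[
W(t)=\sum_{a+b=d}t^as_as_b .
\]

Let $T$ be injective. Then $\phi$ is generically an isomorphism, so each line subbundle of $E_1$ or of $E_2$ belongs to a unique subtriple $T'=(L_1,L_2)$ of rank $(1,1)$. We call these \emph{line subtriples}. Both $T'$ and $T''=T/T'$ are injective. Their maps vanish on divisors of degrees
\begin{equation}\label{eqn:ab}
a=\frac d2+\delta_1-\delta_2\geq0,\qquad b=\frac d2-\delta_1+\delta_2\geq0 .
\end{equation}
The numbers $\delta_1$ and $\Delta(T')=\delta_1+\delta_2$ lie in $\frac12+\ZZ$, so neither is zero.

\begin{lemma}\label{lem:large}
Both $\s$-stability and $\s$-semistability of $T$ are equivalent to the condition that $T$ is injective and has no line subtriple with $\delta_1+\delta_2>0$.
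\end{lemma}

\begin{proof}
If $\phi=0$, then $\Delta(0,E_2)=2\eta>0$. If $\phi$ has rank $1$, let $K$ be its kernel and $I$ the saturation of its image. Then $\deg K+\deg I\geq d_2$, so
\[
\Delta(0,K)+\Delta(I,E_2)\geq2\eta-d/2>0 .
\]
Hence a $\s$-semistable triple is injective, and it satisfies the condition.

Conversely, assume the condition. Each line subtriple has $\delta_1+\delta_2<0$, and $|\delta_1-\delta_2|\leq d/2$ by \eqref{eqn:ab}. So $\delta_1,\delta_2<d/4<\eta$. The other proper subtriples are $(L_1,0)$, $(E_1,L_2)$ and $(E_1,0)$. For these $\Delta$ equals $\delta_1-\eta$, $\delta_2-\eta$ and $-2\eta$, which are negative.
\end{proof}

\begin{lemma}[cf.\ \cite{BGL,GHS}]\label{lem:quot}
The set $\cQ$ of injective triples with $E_1$ stable has $e(\cQ)=e(M)W(q)$.
\end{lemma}

\begin{proof}
Since $E_1$ has only scalar automorphisms, an element of $\cQ$ is a point $E_1\in M$ together with a subsheaf $E_2\subset E_1$ of colength $d$. After a sufficiently positive twist, $E_1$ has no $H^1$ and has a nowhere vanishing section. This section extends to the universal bundle over a Zariski neighbourhood. So $M$ has a finite partition into locally closed sets $M_\alpha$, over each of which the universal bundle is an extension of line bundles $0\to L\to E_1\to F\to0$.

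We have $E_2\cap L=L(-A)$, and the image of $E_2$ in $F$ is $F(-B)$, for effective divisors $A,B$ of degrees $a+b=d$. Given $A$ and $B$, the subsheaves $E_2$ correspond to the liftings of $F(-B)\to F$ to $E_1/L(-A)$. Liftings exist because $\Ext^1(F(-B),L|_A)=0$, and they form an affine space over $\Hom(F(-B),L|_A)\cong\CC^a$. So $\cQ$ is parametrized by a disjoint union of affine bundles, one of rank $a$ over each $M_\alpha\x\Sym^aX\x\Sym^bX$.
\end{proof}

\begin{theorem}\label{thm:large}
For $d=2n+1>0$ and $\s>d$, the space $\cN_\s$ is independent of $\s$. It is smooth and projective, all its points are stable, and
\begin{equation}\label{eqn:main}
e(\cN_\s)=\frac{JP(q)}{(1-q)(1-q^2)}\,W(q)-\frac{q^{g+n}J^2}{2(1-q)^2}\,W(1).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:large} and Proposition \ref{prop:moduli}, only the formula remains to be proved. Let $\cC$ be the set of injective triples of the given rank and degree. Declare a line subtriple to be of kind $1$ if $\delta_1>0$, and of kind $2$ if $\delta_1+\delta_2>0$. For two distinct line subtriples the maps $L_i\oplus L_i'\to E_i$ are injective, so $\delta_i+\delta_i'\leq0$. This gives (a) of Lemma \ref{lem:exchange}. If $T$ decomposes, both summands are injective, so they are line subtriples, and $\delta_i+\delta_i'=0$. This gives (b). We conclude that
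\begin{equation}\label{eqn:exchange}
\cQ\sqcup\cS_1=\cN_\s\sqcup\cS_2 .
\end{equation}

A line subtriple $T'$ which is of exactly one kind has
\[
\delta_1=\pm(i+\tfrac12),\qquad\delta_1+\delta_2=\mp(j+\tfrac12),
\]
with integers $i,j\geq0$. The upper signs correspond to $\cS_1$ and the lower signs to $\cS_2$. By \eqref{eqn:ab},
\[
\{a,b\}=\{n-k,\,n+1+k\},\qquad\text{where } k=2i+j+1\leq n .
\]
An injective triple of rank $(1,1)$ is given by a line bundle and an effective divisor, and has only scalar automorphisms. So for fixed $i$, $j$ and sign, the pairs $(T',T'')$ are parametrized by $\Jac X\x\Sym^aX\x\Jac X\x\Sym^bX$. Every extension of $T''$ by $T'$ is injective. A non-zero map $T''\to T'$ would have both components non-zero, forcing $\delta_1,\delta_2\geq0$. This is excluded by our signs. Hence Lemma \ref{lem:ext} applies, with
\[
r=g-1+\deg(E_1/L_1)-\deg L_2=g-1+\frac d2-(\delta_1+\delta_2).
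\]
This is $g+n+j$ for $\cS_1$ and $g+n-j-1$ for $\cS_2$. So \eqref{eqn:exchange} and Lemma \ref{lem:param} give
\[
e(\cN_\s)-e(\cQ)=J^2\sum_{k=0}^ns_{n-k}s_{n+1+k}\sum_{\substack{i,j\geq0\\2i+j+1=k}}(e_{g+n+j}-e_{g+n-j-1}).
\]
Put $f(k)=q^{n-k}+q^{n+1+k}$. Then $f(-1)=f(0)=q^n(1+q)$, and
\[
e_{g+n+j}-e_{g+n-j-1}=\frac{q^g\big(f(j+1)-f(j-1)\big)}{(1-q)(1-q^2)} .
\]
As $j$ runs through $k-1,k-3,\dots$, the differences $f(j+1)-f(j-1)$ add up to $f(k)-f(0)$. Summing over $k$ and using Lemma \ref{lem:quot}, we get
\[
e(\cN_\s)=e(M)W(q)+\frac{q^gJ^2}{(1-q)(1-q^2)}\Big(W(q)-\frac{q^n(1+q)}2\,W(1)\Big).
\]
By Theorem \ref{thm:odd} this is \eqref{eqn:main}.
\end{proof}

The hypothesis $d>4g-4$ serves only to put $W(q)$ and $W(1)$ in closed form.

\begin{proof}[Proof of Theorem C]
By \eqref{eqn:zeta}, $W(t)$ is the coefficient of $x^d$ in
\[
Z(x)Z(tx)=\frac{P(x)P(tx)}{(1-x)(1-qx)(1-tx)(1-qtx)} .
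\]
The polynomial part of this function of $x$ has degree $4g-4<d$. So partial fractions give $W(t)=w_1+w_q+w_t+w_{qt}$, where
\[
w_c=\frac{c^dP(1/c)P(t/c)}{\prod_{c'\neq c}(1-c'/c)},\qquad c,c'\in\{1,q,t,qt\}.
\]
We have $w_1=JP(t)/((1-q)(1-t)(1-qt))$. The identity $P(1/(qx))=q^{-g}x^{-2g}P(x)$ gives $w_{qt}=-(qt)^Nw_1$. The terms $w_t$ and $w_q$ are obtained from $w_1$ and $w_{qt}$ by replacing $t$ with $1/t$ and multiplying by $t^d$. Therefore
\[
W(t)=\frac{J}{1-q}\cdot\frac{G(t)-t^{d+1}G(1/t)}{1-t},\qquad\text{where } G(t)=P(t)\sum_{i=0}^{N-1}(qt)^i .
\]
Since $G(1/q)=Nq^{-g}J$ and $d+1=N+2g-1$,
\[
W(q)=\frac{J}{(1-q)^2}\Big(P(q)\,\frac{1-q^{2N}}{1-q^2}-Nq^{N+g-1}J\Big).
\]
At $t=1$ we use l'H\^opital's rule and $P'(1)=gJ\big(1-\frac{1-q}{(1+u)(1+v)}\big)$:
\begin{align*}
W(1)&=\frac{J}{1-q}\big((d+1)G(1)-2G'(1)\big)\\
&=\frac{J^2}{1-q}\bigg(\sum_{i=0}^{N-1}(N-1-2i)q^i+\frac{2g(1-q^N)}{(1+u)(1+v)}\bigg)\\
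&=\frac{J^2}{1-q}\bigg(\frac{(N+1)(1-q)(1+q^N)-2(1-q^{N+1})}{(1-q)^2}+\frac{2g(1-q^N)}{(1+u)(1+v)}\bigg).
\end{align*}
Substitute these in \eqref{eqn:main}, noting that $g+n=2g-2+(N+1)/2$. The term with $W(q)$ is the first line of the formula in Theorem C, and the term with $W(1)$ gives the other two lines. The remaining assertions are part of Theorem \ref{thm:large}.
\end{proof}

\end{document}
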